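\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thry}{Theorem}[section]
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\newtheorem{co}[thry]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kg}{\mathfrak k}
\newcommand{\mg}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\db}{\bar\partial}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}

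\title{Virtual fundamental classes of toric vortices:\\
a comparison by cutting off principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Many moduli spaces can be constructed twice, once from the solutions of a
gauge theoretical equation and once from stable holomorphic objects. A
Kobayashi--Hitchin correspondence identifies the two results. When the space
is larger than its expected dimension, each construction also brings its own
substitute for the fundamental class. In gauge theory this is Brussee's
localized Euler class of a Fredholm section \cite{Br}. In algebraic geometry
it is Fulton's localized top Chern class \cite{F}, or its generalization by
Behrend and Fantechi \cite{BF}.

Okonek and Teleman conjectured that the correspondence respects these classes
(\cite{OT2}, \cite{OT3}), and in \cite{OT2} they proved this for the vortex
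equation associated with a toric variety. We give a shorter and more
elementary proof of their theorem. The general conjecture is not addressed.

\medskip
Here is the setting; the definitions are in Sections 1, 2 and 4.1. A closed
subgroup $K\subset[S^1]^r$ acts on $\C^r$ with proper moment map, and a
regular value of this map determines a toric quotient $X$. We speak of the
\emph{smooth case} when $K$ acts freely on the level set. Given line bundles
$L_1,\dots,L_r$ on a closed Riemann surface $Y$, the moduli space $\cM$ of
toric vortices is the zero set of a Fredholm section $s$ of a Banach bundle
$E\to\cB$.

On the algebraic side one chooses reduced divisors $D_j\subset Y$ of large
degree. Stable systems of holomorphic structures on the $L_j$ and meromorphic
sections with at most simple poles on the $D_j$ are parametrized by a toric
fibre bundle $T$ over an abelian variety. Their residues form an algebraic
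section $\sigma$ of a vector bundle $\cE\to T$, and the Kobayashi--Hitchin
correspondence is a map $\iota:\cM\to Z(\sigma)$. We show that the algebraic
triple $(T,\cE,\sigma)$ is itself a finite dimensional reduction of the vortex
equation.

\begin{thry}[reduction theorem]\label{red}
There is a complex subbundle $F\subset E$ of finite rank to which $s$ is
transverse and such that, with $N:=s^{-1}(F)$, one has an isomorphism of
smooth triples
\[
(N,\ F|_N,\ s|_N)\ \simeq\ (T,\ \cE,\ \sigma).
\]
It is complex linear on the fibres of the bundles, preserves the orientation
along $\cM$, and restricts to $\iota$ on $\cM$. Outside the smooth case it is
an isomorphism of orbifolds and orbibundles.
\end{thry}

Brussee's class can be computed from any such reduction. The main result of
\cite{OT2} (Theorems 0.2 and 5.10 there) follows.

\begin{thry}[comparison theorem]\label{comp}
The map $\iota:\cM\to Z(\sigma)$ is a homeomorphism, and it carries the gauge
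theoretical virtual fundamental class to the homology class of the algebraic
geometric one. This holds with integer coefficients in the smooth case, and
with rational coefficients in general.
\end{thry}

The proof in \cite{OT2}, the only one we know, is carried out in the smooth
case. It recovers $T$ by allowing $\db\varphi$ to be a combination of Dirac
distributions on the $D_j$. To make room for these, the sections are completed
in $L^p$ with $p<2$, where the vortex equation is no longer defined. One then
needs a slice theorem for the complex gauge group on this weak completion, the
independence of the virtual class of the completion, a separate comparison
between the unitary and the complex gauge problem, a duality argument for
transversality, and the associativity principle for virtual classes.

We keep from \cite{OT2} the triple $(T,\cE,\sigma)$ and the idea of reaching it
by relaxing the equation $\db\varphi=0$ in finitely many directions. But we
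take smooth directions. If one subtracts from a meromorphic section its
principal parts, multiplied by cut-off functions, the result is a smooth
section whose $\db$ is a smooth form depending linearly on the residues. These
forms span $F$. Transversality becomes a Riemann--Roch count, the Sobolev
spaces are those of the original vortex problem, and none of the five steps
just listed is needed.

The tools are classical. Cutting off principal parts is the usual passage from
a Mittag-Leffler problem to a Dolbeault class. The reduction of abelian vortex
equations to equations of Kazdan--Warner type \cite{KW} appears in \cite{Bra},
and for torus actions in \cite{Ba} and \cite{Mi}; see \cite{Mu} for the general
correspondence. Thus Lemma \ref{kw} is not new, and we prove it only to keep
the argument complete. Wehrheim \cite{W} reaches toric fibre bundles over
Jacobians in another way, by deforming the vortex equation, under additional
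assumptions in positive genus. For Gromov--Witten invariants, comparisons of
virtual classes are due to Siebert \cite{Si}, who also uses a global
finite dimensional reduction, and to Li and Tian \cite{LiT}.

No lemma or theorem of \cite{OT2} is used. In the smooth case the only facts
about virtual classes that we quote are the general formulas \eqref{brussee}
and \eqref{fulton}.

\section{Toric quotients and stability}

Let $V=(v^i_j)$ be an integer $m\times r$ matrix of rank $m$. Let $K$ be the
kernel of the associated epimorphism $[S^1]^r\to[S^1]^m$, and put
$\kg:=\ker V\subset\R^r$. The group $K$ may be disconnected. Its Lie algebra is
$i\kg$, and $K^\C=K\times\exp\kg$. Let $q_j\in\kg$ be the orthogonal projection
of the $j$-th basis vector, so that $\langle q_j,\xi\rangle=\xi_j$ for
$\xi\in\kg$. Up to a factor $-i$, the moment map of $\C^r$ is
\[
\mu(z)=\tfrac12\sum_j|z_j|^2q_j .
\]
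We assume $\mu^{-1}(0)=\{0\}$, which is property $\mathbf P_2$ of \cite{OT2},
and we fix a regular value $t\in\kg$ of $\mu$.

\begin{dt}
Let $S_1,\dots,S_r$ be complex vector spaces. An element
$x\in S=\bigoplus_jS_j$ is \emph{stable} if there is a set
$J\subset\{j\mid x_j\neq0\}$ such that
\begin{equation}\label{stab}
t=\sum_{j\in J}a_jq_j\qquad\text{with all }a_j>0 .
\end{equation}
The set of stable elements is denoted by $S^\st$.
\end{dt}

The vectors $q_j$, $j\in J$, span the image of $d\mu$ at a point of
$\mu^{-1}(t)$, so \emph{they span $\kg$}. Hence the stabilizer in $K^\C$ of a
stable element is a finite subgroup of $K$. It depends only on which components
vanish, and in the smooth case it is trivial.

If $S$ is finite dimensional, $S^\st/K^\C$ is a projective toric orbifold,
possibly empty or non-effective. For $S=\C^r$ it is $X$. In the language of
fans used in \cite{OT2}, $(\C^r)^\st=U(\Sigma)$ when $t\in K_0(\Sigma)$. For
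these standard facts see \cite[Ch.~14]{CLS}.

\section{Toric vortices and their virtual fundamental class}

\subsection{The moduli space}

Let $Y$ be a closed connected oriented Riemannian surface of genus $g_Y$ and
area $\Vol$. Fix Hermitian line bundles $L_1,\dots,L_r$, and a Hermitian
connection on each of the $m$ bundles $\bigotimes_jL_j^{\otimes v^i_j}$. The
systems $A=(A_j)$ of Hermitian connections on the $L_j$ which induce the given
ones form an affine space $\cA$ modelled on the $i\kg$-valued $1$-forms. Put
$L:=\bigoplus_jL_j$.

Fix $k\geq2$ and complete $\cA$ in $L^2_k$. Let $\cG$ and $\cG^\C$ be the groups
of $L^2_{k+1}$-maps from $Y$ to $K$ and $K^\C$, and put
\[
S:=L^2_k(L),\qquad S':=L^2_{k-1}(\Lambda^{0,1}\otimes L),\qquad
\cU:=L^2_{k+1}(Y,\kg),\qquad \cU':=L^2_{k-1}(Y,\kg).
\]
The group $\cG^\C=\cG\times\exp\cU$ acts on $\cA\times S$ by
$g\cdot(\db_A,\varphi)=(\db_A-g^{-1}\db g,\ g\varphi)$. The vortex equations
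are\footnote{In \cite{OT2} the constant is written $2\pi\deg L_j$. This is the
same for area one, and otherwise amounts to a shift of $t$.}
\[
\mg(A,\varphi):=\sum_j\Bigl(i\Lambda F_{A_j}-\frac{2\pi\deg L_j}{\Vol}
+\frac12|\varphi_j|^2\Bigr)q_j-t=0,\qquad \db_A\varphi=0 ,
\]
and $\cM$ is the space of solutions modulo $\cG$. Integration of the first
equation gives $\frac12\sum\|\varphi_j\|_{L^2}^2\,q_j=\Vol\cdot t$, so the
section $\varphi$ of any solution is stable. Therefore $\cM$ is the zero set of
$s=(\mg,\db_A\varphi)$, a section of the bundle $E$ with fibre $\cU'\oplus S'$
over
\[
\cB:=(\cA\times S^\st)/\cG .
\]
In the smooth case $\cB$ is an open subset of the Banach manifold of
irreducible pairs.

\subsection{The gauge theoretical class}

Let $s$ be any smooth section of a Banach bundle $E$ over a Banach manifold.
Suppose that along its zero set $Z$ the derivative $Ds$ is Fredholm and
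$\det Ds$ is oriented. Brussee \cite[Section 2]{Br} defines a class $[Z]^\vir$
in the \v Cech homology of $Z$ with closed supports, with the following
property. \emph{Let $F\subset E$ be an oriented subbundle of finite rank to
which $s$ is transverse, in the sense that the induced section of $E/F$ is
transverse to zero. Orient the manifold $N=s^{-1}(F)$ near $Z$ by the exact
sequences}
\begin{equation}\label{seq}
0\longrightarrow\ker D_xs\longrightarrow T_xN\longrightarrow F_x
\longrightarrow\coker D_xs\longrightarrow0,\qquad x\in Z .
\end{equation}
\emph{Then, with $\tau_F$ the Thom class of $F$,}
\begin{equation}\label{brussee}
[Z]^\vir=(s|_N)^*\tau_F\cap[N].
\end{equation}
This formula serves as the definition in \cite[Section 5]{OT2}. Our zero sets
will be homeomorphic to algebraic varieties, so the homology in question is
Borel--Moore homology, and it is ordinary homology when $Z$ is compact.

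For vortices one uses the complex orientation of $\det Ds$ (\cite{OT1},
\cite{CS}), which arises as follows. At a solution $x$, the derivative of
$\db_A\varphi$ induces a complex linear operator
\[
\cD_x:\ T_x(\cA\times S)\big/T_x(\cG^\C\cdot x)\longrightarrow S' .
\]
The derivative of $\mg$ is an isomorphism along the orbit of $\exp\cU$
(Lemma \ref{kw}), so $D_xs$ is the direct sum of an isomorphism and $\cD_x$.
Its kernel and cokernel are thus complex vector spaces. If $F_x$ is a complex
subspace of $S'$, then $T_xN=\cD_x^{-1}(F_x)$ and \eqref{seq} is complex
linear. In that case \emph{$N$ is oriented at $x$ by the complex structure of
$\cD_x^{-1}(F_x)$.}

\section{The Kobayashi--Hitchin correspondence in global coordinates}

For $u\in\cU$, the gauge transformation $e^u$ replaces $A$ by $A+i*du$ and adds
$\Delta u$ to $i\Lambda F_A$, where $\Delta=d^*d$. So we can choose a smooth
$A^*\in\cA$ with
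\[
\sum_j\bigl(i\Lambda F_{A^*_j}-2\pi\deg L_j/\Vol\bigr)q_j=0 .
\]
Let $H$ be the space of harmonic $\kg$-valued $1$-forms, with the complex
structure for which $\alpha\mapsto\alpha^{0,1}$ is complex linear. Put
\[
\delta_\alpha:=\db_{A^*}+i\alpha^{0,1},\qquad\alpha\in H .
\]
Fix $y_0\in Y$. Let $\Gamma_0\subset\cG$ consist of the maps
$\exp(i\int_{y_0}\beta)$, where $\beta\in H$ has periods in $2\pi\Z^r$. The Lie
group $\Gamma:=\Gamma_0\times K^\C\subset\cG^\C$ acts on
$\tilde\cB:=\cU\times H\times S^\st$ by
\[
\gamma\cdot(u,\alpha,\phi)=(u-\log|\gamma|,\ \alpha+i\gamma^{-1}d\gamma,\
\gamma\phi),
\]
and $\delta_{\gamma\cdot\alpha}=\gamma\,\delta_\alpha\gamma^{-1}$. The action
is proper, because $K$ is compact and $\Gamma_0\times\exp\kg$ acts freely and
properly by translations on $\cU\times H$.

\begin{lm}\label{coord}
The map $(u,\alpha,\phi)\mapsto e^u\cdot(A^*+i\alpha,\phi)$ identifies
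$\tilde\cB/\Gamma$ with $\cB$. Multiplying $S'$ by $e^{-u}$ identifies $E$ with
$\tilde\cB\times_\Gamma(\cU'\oplus S')$, where $\Gamma$ acts trivially on $\cU'$
and by multiplication on $S'$. The section becomes
\[
s(u,\alpha,\phi)=\bigl(\mg(u,\phi),\ \delta_\alpha\phi\bigr),\qquad
\mg(u,\phi)=\Delta u+\tfrac12\sum_je^{2u_j}|\phi_j|^2q_j-t .
\]
\end{lm}

\begin{proof}
The map is equivariant with respect to $\gamma\mapsto\gamma/|\gamma|\in\cG$.
Dividing by $\exp\kg$ amounts to normalizing $\int_Yu=0$. By Hodge theory every
$A\in\cA$ is uniquely $A^*+i(\alpha+*du+d\theta)$, with $\alpha\in H$ and
$u,\theta\in\cU$ of mean zero. So the normalized triples parametrize the stable
pairs in the slice $d^*(A-A^*)=0$, and $e^{i\theta}$ moves any pair into this
slice. An element $g\in\cG$ takes a point of the slice into the slice exactly
when $g^{-1}dg$ is harmonic, that is, when $g\in\Gamma_0\times K$. The formula
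for $s$ follows from the choice of $A^*$.
\end{proof}

\begin{lm}\label{kw}
Let $\phi\in S^\st$; it need not be holomorphic.
\begin{enumerate}
\item[i)] The derivative $\partial_u\mg:\cU\to\cU'$ is an isomorphism at every
$u$.
\item[ii)] The equation $\mg(u,\phi)=0$ has a unique solution $u(\phi)\in\cU$,
and it depends smoothly on $\phi$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $J$ and $a_j$ as in \eqref{stab}. All norms are $L^2$-norms. One has
\[
\langle\partial_u\mg(\xi),\xi\rangle_{L^2}
=\|d\xi\|^2+\sum_j\|e^{u_j}\xi_j\phi_j\|^2 .
\]
If this vanishes, then $\xi$ is constant and $\xi_j=0$ for $j\in J$. As the
$q_j$, $j\in J$, span $\kg$, it follows that $\xi=0$. Since $\partial_u\mg$ is a
compact perturbation of $\Delta$, it has index zero, and i) follows.
Integrating this positivity along a segment gives uniqueness in ii), and the
implicit function theorem gives smoothness.

For existence we minimize
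\[
I(u)=\int_Y\Bigl(\tfrac12|du|^2+\tfrac14\sum_je^{2u_j}|\phi_j|^2
-\langle t,u\rangle\Bigr)
\]
on $L^2_1(Y,\kg)$. It is finite there, because the exponential of an
$L^2_1$-function on a surface lies in every $L^p$, $p<\infty$ \cite{Tr}. For
$j\in J$ put $x_j:=\|\phi_j\|^{-2}\int_Yu_j|\phi_j|^2$. By Poincar\'e's
inequality, $x_j$ differs from the mean value of $u_j$ by at most $C\|du\|$. By
Jensen's inequality, $\int_Ye^{2u_j}|\phi_j|^2\geq\|\phi_j\|^2e^{2x_j}$. With
\eqref{stab} we obtain
\[
I(u)\ \geq\ \tfrac12\|du\|^2-C'\|du\|
+\sum_{j\in J}\Bigl(\tfrac14\|\phi_j\|^2e^{2x_j}-\Vol\cdot a_jx_j\Bigr).
\]
Since $a_j>0$, a bound on $I(u)$ bounds $\|du\|$ and the $x_j$. It therefore
bounds the mean values of $u_j$ for $j\in J$, and hence the mean value of $u$.
So a minimizing sequence has a subsequence converging weakly in $L^2_1$,
strongly in $L^2$ and almost everywhere. By Fatou's lemma its limit $u$ is a
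minimum, and thus a weak solution of $\mg(u,\phi)=0$. Then $\Delta u\in L^2$,
so $u\in L^2_2$, and bootstrapping gives $u\in\cU$.
\end{proof}

\section{Complex geometric description of the moduli space}

\subsection{Poincar\'e bundles and the toric fibre bundle}

We recall the construction of \cite[Section 4]{OT2}. The holomorphic structures
defined by the elements of $\cA$ form an abelian variety
$P\subset\prod_j\Pic^{\deg L_j}(Y)$. Let $\cP_j\to P\times Y$ be the pull-back
of the $j$-th Poincar\'e bundle, normalized to be trivial on $P\times\{y_0\}$.
Choose reduced divisors $D_j$ with
\[
\deg L_j+\deg D_j>2g_Y-2 .
\]
Then $H^1$ of $\cP_j(D_j)$ vanishes on every curve $\{p\}\times Y$, so
$\cV:=\bigoplus_j(\mathrm{pr}_P)_*\cP_j(D_j)$ is a vector bundle on $P$. Put
\[
T:=\cV^\st/K^\C .
\]
This is a fibre bundle over $P$ with projective toric fibres. Pull back the line
bundles $\cP_j(D_j)|_{P\times\{y\}}$, $y\in D_j$, to $\cV^\st$, and let $K^\C$
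act on them through its $j$-th coordinate. Their direct sum descends to a bundle
$\cE\to T$, and evaluation at the points $y$ defines a section $\sigma$ of
$\cE$. (In \cite{OT2} the base is the translate of $P$ by the bundles
$\mathcal O(D_j)$, and the components of $\sigma$ are called $e^i_j$.)

The algebraic geometric virtual fundamental class is the localized top Chern
class $\Z(\sigma)$, the refined pull-back of $[T]$ by the zero section of $\cE$
\cite[14.1]{F}. For any section $\sigma$ of an algebraic vector bundle $\cE$ on
a complex variety $T$, its Borel--Moore homology class is
\begin{equation}\label{fulton}
cl\bigl(\Z(\sigma)\bigr)=\sigma^*\tau_\cE\cap[T].
\end{equation}
This is \cite[Theorem 19.2]{F}, applied to the zero section.

\medskip
We now write these objects in the coordinates of Section 3. By Hodge theory
$P=H/\Gamma_0$. The operators $\delta_\alpha$ depend holomorphically on
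$\alpha$, so together with the $\db$-operator of $H$ they make $H\times L_j$ a
holomorphic line bundle on $H\times Y$. Its quotient by $\Gamma_0$ is trivial
on $P\times\{y_0\}$, and so it is $\cP_j$. The pull-back $\tilde\cV$ of $\cV$
to $H$ therefore has fibres
\[
\tilde\cV_\alpha=\{\psi=(\psi_j)\mid \psi_j\text{ is $\delta_\alpha$-meromorphic,
with at most simple poles, all in }D_j\},
\]
and $T=\tilde\cV^\st/\Gamma$.

For each $j$ choose disjoint coordinate discs around the points $y\in D_j$,
with coordinates $z_{j,y}$ vanishing at $y$. On each disc choose a
$\delta_0$-holomorphic frame $f_{j,y}$ of $L_j$. Let $\res\psi$ be the system
of coefficients of $z_{j,y}^{-1}f_{j,y}$ in $\psi_j$ at $y$. It lies in
\[
W:=\bigoplus_j\C^{D_j},\qquad\text{on which $\Gamma$ acts by }
(\gamma w)_{j,y}=\gamma_j(y)\,w_{j,y}.
\]
Then
\[
\cE=\tilde\cV^\st\times_\Gamma W,\qquad\sigma(\alpha,\psi)=\res\psi .
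\]

A vortex $(u,\alpha,\phi)$ is complex gauge equivalent to the holomorphic pair
$(\delta_\alpha,\phi)$. Hence the Kobayashi--Hitchin correspondence, followed
by the embedding in $T$, is the map
\[
\iota:\cM\longrightarrow Z(\sigma),\qquad[u,\alpha,\phi]\longmapsto[\alpha,\phi].
\]

\subsection{Cutting off principal parts}

On the disc around $y\in D_j$ put
\[
f^\alpha_{j,y}(x):=\exp\Bigl(-i\int_y^x\alpha_j\Bigr)f_{j,y}(x).
\]
This is well defined because $\alpha$ is closed. It is a
$\delta_\alpha$-holomorphic frame which agrees with $f_{j,y}$ at $y$, and
\begin{equation}\label{frame}
f^{\gamma\cdot\alpha}_{j,y}=\gamma_j(y)^{-1}\,\gamma_j\,f^\alpha_{j,y}
\qquad(\gamma\in\Gamma).
\end{equation}
Let $\chi_{j,y}$ be a smooth real function with compact support in the disc,
equal to $1$ near $y$. For $w\in W$ define
\[
(Q_\alpha w)_j:=\sum_{y\in D_j}w_{j,y}\,\frac{\chi_{j,y}}{z_{j,y}}\,f^\alpha_{j,y},
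\qquad
(R_\alpha w)_j:=-\sum_{y\in D_j}w_{j,y}\,\frac{\db\chi_{j,y}}{z_{j,y}}\,f^\alpha_{j,y}.
\]
The section $Q_\alpha w$ has poles, but the form $R_\alpha w$ is smooth on $Y$.
Away from the poles, $R_\alpha w=-\delta_\alpha Q_\alpha w$. The linear map
$R_\alpha:W\to S'$ depends smoothly on $\alpha$. It is injective, since for
fixed $j$ the summands have disjoint non-empty supports. By \eqref{frame},
\[
Q_{\gamma\cdot\alpha}(\gamma w)=\gamma\,Q_\alpha w,\qquad
R_{\gamma\cdot\alpha}(\gamma w)=\gamma\,R_\alpha w .
\]

\begin{lm}\label{cut}
Put $\cK_\alpha:=\{\phi\in S\mid\delta_\alpha\phi\in R_\alpha W\}$.
\begin{enumerate}
\item[i)] The map $\psi\mapsto\phi:=\psi-Q_\alpha(\res\psi)$ is an isomorphism
$\tilde\cV_\alpha\to\cK_\alpha$. It preserves stability, and
$\delta_\alpha\phi=R_\alpha(\res\psi)$.
\item[ii)] The operator $S\to S'/R_\alpha W$ induced by $\delta_\alpha$ is
surjective.
\item[iii)] The spaces $\cK_\alpha$ form a smooth vector bundle $\cK\to H$, and
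the maps in i) form a smooth $\Gamma$-equivariant isomorphism
$\tilde\cV\to\cK$.
\end{enumerate}
\end{lm}

\begin{proof}
i) The poles cancel, so $\phi$ is smooth, and
$\delta_\alpha\phi=R_\alpha(\res\psi)$. Conversely, let $\phi\in\cK_\alpha$ and
write $\delta_\alpha\phi=R_\alpha w$ with a unique $w$. By elliptic regularity
$\phi$ is smooth, and $\phi_j$ is holomorphic near $D_j$. Hence
$\phi+Q_\alpha w$ is meromorphic with residues $w$. This gives the inverse map.
The isomorphism is a direct sum over $j$, so $\phi_j=0$ if and only if
$\psi_j=0$.

ii) The operator has index $\sum_j(\chi(L_j)+\deg D_j)$. By Riemann--Roch and
the vanishing of $H^1$, this number is $\dim\tilde\cV_\alpha$. By i) it is the
dimension of the kernel $\cK_\alpha$, so the cokernel is zero.

iii) The kernels of a smooth family of surjective Fredholm operators form a
smooth bundle. Equivariance follows from that of $Q$ and $\res$. For
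smoothness, let $\psi(\alpha)$ be a local holomorphic section of $\tilde\cV$,
and drop the indices $j,y$. Near a pole $\psi=h(\alpha,z)z^{-1}f^\alpha$, where
$h$ is smooth in $(\alpha,z)$ and holomorphic in $z$. There
\[
\phi=\frac{h(\alpha,z)-h(\alpha,0)}{z}\,f^\alpha ,
\]
which is smooth in $(\alpha,z)$ by Cauchy's formula. Away from the poles
smoothness is clear.
\end{proof}

\section{Identifying the two classes}

\begin{proof}[Proof of Theorem \ref{red}]
We work $\Gamma$-equivariantly on $\tilde\cB$, which covers the smooth and the
orbifold case at once. Let $F\subset E$ be the subbundle with fibre
$0\oplus R_\alpha W$ at $(u,\alpha,\phi)$. The maps $R_\alpha$ identify it with
$\tilde\cB\times_\Gamma W$.

\smallskip\noindent
\emph{Transversality.} By Lemma \ref{coord}, the induced section of $E/F$ is
\[
\bigl(\mg(u,\phi),\ \delta_\alpha\phi \bmod R_\alpha W\bigr).
\]
Its derivative with respect to $(u,\phi)$ is triangular. The diagonal entries
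are surjective with finite dimensional kernels, by Lemma \ref{kw} i) and Lemma
\ref{cut} i), ii). So $s$ is transverse to $F$, and $Ds$ is Fredholm along
$\cM$.

\smallskip\noindent
\emph{The isomorphism.} By Lemma \ref{kw} ii), $N=\tilde N/\Gamma$ with
\[
\tilde N=\{(u(\phi),\alpha,\phi)\mid(\alpha,\phi)\in\cK^\st\}.
\]
Forgetting $u$ is an equivariant diffeomorphism $\tilde N\to\cK^\st$. So by
Lemma \ref{cut} the map
\[
\Psi:\tilde\cV^\st\longrightarrow\tilde N,\qquad
\Psi(\alpha,\psi)=(u(\phi),\alpha,\phi),\quad\phi=\psi-Q_\alpha(\res\psi),
\]
is an equivariant diffeomorphism, and
\[
s(\Psi(\alpha,\psi))=(0,\ R_\alpha(\res\psi)).
\]
Thus $\Psi$ and $R$ identify $(T,\cE,\sigma)$ with $(N,F|_N,s|_N)$. Where
$\res\psi=0$ one has $\phi=\psi$, so on the zero sets $\Psi$ is the inverse of
$\iota$.

\smallskip\noindent
\emph{Orientation.} Consider a point of $\tilde\cV^\st$ with $\res\psi=0$, and
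its image $x\in\cM$. The residues, and the value of $\psi$ at any fixed point
outside the $D_j$, depend holomorphically on $(\alpha,\psi)\in\tilde\cV$. As
$\res\psi=0$, the variation of $Q_\alpha$ does not contribute to the derivative
of $\phi$. So
\[
\dot\phi=\dot\psi-Q_\alpha\bigl((\res\psi)^{\textstyle\cdot}\bigr)
\]
is a complex linear function of the tangent vector, and so is $\dot\alpha$.
Modulo the tangent space of the $\cG^\C$-orbit, the variation of
$e^u\cdot(\delta_\alpha,\phi)$ is $(i\dot\alpha^{0,1},e^u\dot\phi)$. Hence
$d\Psi$ induces a complex linear isomorphism from the tangent space of $T$ onto
$T_xN=\cD_x^{-1}(F_x)$. By Section 2.2 it preserves the orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp} in the smooth case]
By Theorem \ref{red}, $\iota$ is a homeomorphism onto the compact space
$Z(\sigma)$. By \eqref{brussee}, Theorem \ref{red} and \eqref{fulton},
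\[
\iota_*[\cM]^\vir=\iota_*\bigl((s|_N)^*\tau_F\cap[N]\bigr)
=\sigma^*\tau_\cE\cap[T]=cl\bigl(\Z(\sigma)\bigr)
\]
in $H_{2e}(Z(\sigma),\Z)$, where $e=\sum_j\chi(L_j)-(r-m)(1-g_Y)$.
\end{proof}

In the orbifold case \cite{OT2} announces a rational gauge theoretical class
but postpones its construction. We define it by \eqref{brussee}, with the
rational Thom class and the orbifold fundamental class; compare \cite{CMS} and
\cite{Si}. The next proof also shows that it does not depend on $F$. The
Behrend--Fantechi class of $Z(\sigma)$ is again the refined pull-back
$\Z(\sigma)$ of $[T]$, now on a Deligne--Mumford stack \cite[Section 6]{BF}.

\begin{proof}[Proof of Theorem \ref{comp} in general]
We reduce to manifolds by the mixing construction of \cite{EG}. Let $\Gamma$
act on $O_n:=(\C^n\setminus\{0\})^r$ through $\gamma(y_0)\in K^\C$. Replace
each of our quotients $M=\tilde M/\Gamma$ by
$M_n:=(\tilde M\times O_n)/\Gamma$, and pull back the bundles and sections. All
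stabilizers consist of constant maps, so the new actions are free. Thus
$\cB_n$ is a Banach manifold and $T_n$ is a smooth variety, and Theorem
\ref{red} gives $(N_n,F,s)\simeq(T_n,\cE,\sigma)$.

The space $\cM_n$ is obtained from a complex orbibundle of rank $nr$ over $\cM$
by removing a closed subvariety of codimension $n$. For large $n$, the Thom
isomorphism followed by restriction is therefore an isomorphism
\[
H_{2e}(\cM,\Q)\ \simeq\ H^{\rm BM}_{2e+2nr}(\cM_n,\Q).
\]
It takes the class \eqref{brussee} to the class given by the same formula on
$\cB_n$. That is Brussee's class of $\cM_n$, which is independent of $F$.
Refined pull-back commutes with flat pull-back, so the same isomorphism takes
$cl(\Z(\sigma))$ to the corresponding class for $T_n$. The two classes on
$\cM_n$ agree by \eqref{brussee} and \eqref{fulton}, as in the smooth case.
\end{proof}

Each side of the comparison involves choices that the other does not, which
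gives the following consequence.

\begin{co}
Regarded as a homology class on $\cM$, the algebraic geometric virtual
fundamental class does not depend on $y_0$ or on the divisors $D_j$. The gauge
theoretical class does not depend on the Sobolev index $k\geq2$.
\end{co}

\end{document}
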